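\documentclass[onecolumn,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\begin{document}

\title{Logarithmic collapse toward phase slips in the Ginzburg-Landau wave number equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slow modulations of a pattern governed by the real or nearly real Ginzburg--Landau equation can be modeled by a fourth-order equation for the local wave number $k$, in which a phase slip corresponds to $|k|\to1$. On the basis of scaling arguments and simulations, Lin, van Kan and Knobloch proposed that this collapse is universally self-similar, with $1-k_{\max}\propto s^{1/2}$, where $s$ is the remaining time. We prove that collapse occurs in finite time for an open set of initial conditions, for all parameter values and on every periodic domain, and that these solutions obey a different law:
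$1-k_{\max}\sim\frac{\pi}{4}\Gamma(1/4)^2s^{1/2}/|\ln s|$.
The core is a parabola of half-width $\sqrt{\pi}\,\Gamma(1/4)s^{1/4}/|\ln s|$, the final profile is $1-k\sim y^2\ln(1/|y|)$ at distance $y$ from the singularity, and no similarity profile is approached. We also prove that this law is universal in the following sense: it holds for every single-point collapse that is led by its peak and is narrower than a self-similar one. No symmetry is assumed. The proofs reduce the partial differential equation, with controlled errors, to a scalar Volterra equation, which becomes a contraction when the depth of the core replaces time as the independent variable.
\end{abstract}

\maketitle

\section{Introduction}

A one-dimensional periodic pattern gains or loses a cell by means of a phase slip, during which its amplitude $R$ passes through zero. Near onset this process is described by the Ginzburg--Landau equation (GLE), where it is typically triggered by the Eckhaus instability \cite{KZ,EGW,AK}. If the pattern is modulated slowly, the amplitude follows the local wave number, $R=\sqrt{1-k^2}$, and $k$ obeys a nonlinear diffusion equation. For the real GLE this approximation has been justified within the Eckhaus-stable band \cite{MS}.

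Lin, van Kan and Knobloch \cite{LvKK} carried the reduced description into the Eckhaus-unstable band by adding hyperdiffusion. Their simulations indicate that $k$ can reach $1$ in finite time. They proposed a universal self-similar description of this collapse, in which the depth $1-k_{\max}$ and the width of the core scale with the remaining time $s$ as $s^{1/2}$ and $s^{1/4}$. Three questions were left open. The singularity was not proved to occur. Several similarity profiles were computed, but none was identified with the time-dependent solution. Finally, the measured width exponent approached its predicted value only slowly.

The closest related problems concern touchdown in other fourth-order parabolic equations. Self-similar touchdown has been studied formally and numerically for thin films \cite{ZL,Dallaston} and for electrostatically deflected plates \cite{LL}, and film rupture has been proved under an energy criterion \cite{CK}. Touchdown with a parabolic core was described in \cite{BBDK}. Hilder and Jansen \cite{HJ} recently proved its stability, among even solutions, for the thin-film equation with mobility exponent between $0$ and $1$. In that problem the speed of descent and the curvature have finite limits that depend on the data, whereas both diverge in ours. Logarithmic departures from self-similarity in other equations are reviewed in \cite{EF}. None of these results determines the collapse rate for the wave number equation.

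Here we obtain the following results for the equation of Ref.~\cite{LvKK}.
\begin{itemize}
\item Finite-time collapse occurs for an open set of initial conditions. This is true for real and for complex coefficients, for every period and for every mean wave number.
\item This collapse is not self-similar. Depth and width are both smaller than the predictions of \cite{LvKK} by a factor of order $|\ln s|$. We determine the prefactors, the core profile and the final profile, with error bounds.
\item The same law, with the same prefactors, governs every collapse that satisfies three qualitative conditions. None of these conditions prescribes a rate in time.
\item The law accounts for a width exponent that lies above $1/2$ and decreases slowly, as reported in \cite{LvKK}.
\end{itemize}

Section~\ref{sec:eq} introduces the equation and our notation. Section~\ref{sec:law} explains the mechanism, states the theorems and compares them with Ref.~\cite{LvKK}. Section~\ref{sec:concl} discusses their scope. The two appendices contain the proofs.

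\section{The reduced wave number equation}
\label{sec:eq}

The model introduced in \cite{LvKK} is
\begin{equation}
k_\tau=\partial_\xi[D(k)k_\xi]+2(\beta-\alpha)kk_\xi-\kappa k_{\xi\xi\xi\xi},
\qquad D(k)=\frac{1-3k^2}{1-k^2},
\label{eq:k}
\end{equation}
where $|k|<1$, $\kappa>0$, and $\alpha,\beta$ measure the imaginary parts of the coefficients of the GLE. We impose periodic boundary conditions and study $k\to1$. The case $k\to-1$ follows from the symmetry $(\xi,k)\to-(\xi,k)$. Let
\begin{equation}
q=1-k,\qquad t=\frac{\tau}{\kappa},\qquad
x=\frac{\xi+2(\beta-\alpha)\tau}{\kappa^{1/2}},\qquad
\gamma=\kappa^{1/2}(\beta-\alpha),
\end{equation}
and let $L$ be the period in $x$. Without approximation, Eq.~\eqref{eq:k} becomes
\begin{equation}
v\equiv-q_t=\mu_{xx}+\gamma(q^2)_x,\qquad
\mu=q_{xx}+h(q),\qquad h(q)=\ln\frac{q}{2-q}-3q .
\label{eq:q}
\end{equation}
Up to a constant, $\mu$ is the chemical potential of \cite{LvKK}. Differentiating in time gives
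\begin{align}
v_t+v_{xxxx}&=-(Pv)_{xx}-2\gamma(qv)_x,\label{eq:v}\\
\mu_t+\mu_{xxxx}&=-Pv-\gamma(q^2)_{xxx},\label{eq:mu}
\end{align}
where $P=dh/dq=q^{-1}+(2-q)^{-1}-3=-D$.

We use three standard facts about semilinear parabolic equations \cite{Lunardi}. Smooth periodic data with values in $(0,2)$ generate a unique smooth solution on a maximal interval $[0,T)$. If $T<\infty$, then $q$ does not remain in any compact subset of $(0,2)$. At a fixed time $0<t<T$, the solution depends continuously in $C^5$ on the data in $C^0$.

The collapse is monitored by
\begin{equation}
m=\min_xq=1-k_{\max},\qquad u=-\frac{dm}{dt},\qquad
M=\max_x|v|,\qquad p=\int_0^L\frac{dx}{q}.
\end{equation}
The function $m(t)$ is locally Lipschitz, so $u$ exists almost everywhere and $|u|\le M$. If the minimum is attained at a single nondegenerate point $X(t)$, then $u=v(X(t),t)$. We also need the following functions of $m$:
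\begin{equation}
\lambda=\ln\frac1m,\qquad w=\Big(\frac{2m}{\lambda}\Big)^{1/2},\qquad
\ell=(m\lambda)^{1/2},\qquad U=\frac{m}{\ell^4}=\frac{1}{m\lambda^2}.
\label{eq:scales}
\end{equation}
They will turn out to be the curvature of the core, its half-width, the length scale of $v$ and the scale of $u$, respectively. The symbol $\|\cdot\|$ denotes the maximum norm.

\section{Logarithmic evolution toward finite-time singularities}
\label{sec:law}

\subsection{Theoretical analysis}
\label{sec:formal}

We first describe the mechanism informally. The proofs do not rely on this subsection.

Suppose that $m\ll1$ and $|\mu|\ll\lambda$. Equation~\eqref{eq:q} then gives $q_{xx}\approx\lambda$ near the minimum, so that
\begin{equation}
q(X+y,t)\approx m\Big(1+\frac{y^2}{w^2}\Big),\qquad
\int P\,dx\approx\frac{\pi w}{m}=\frac{\sqrt2\,\pi}{\ell}.
\end{equation}
A potential of this strength makes $v$ vary on the scale $\ell$, which exceeds $w$ by a factor of order $\lambda$. The term $Pv$ in Eq.~\eqref{eq:v} therefore acts as a point source of strength $\sqrt2\,\pi u/\ell$. The Green's function $G$ of $\partial_t+\partial_x^4$ satisfies $-G_{xx}(0,t)\approx\Gamma(3/4)t^{-3/4}/(4\pi)$. Apart from a bounded contribution of the initial data, we obtain
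\begin{equation}
u(t)\approx c_*\int_0^t(t-t')^{-3/4}\,\frac{u(t')}{\ell(t')}\,dt',
\qquad c_*=\frac{\Gamma(3/4)}{2\sqrt2}.
\label{eq:volterra}
\end{equation}
Volterra equations of this kind are familiar from explosion and quenching in diffusive media with a prescribed concentrated source \cite{RLO,RO,DR}. Here the solution creates the concentrated source itself.

Following a classical device for nonlinear Volterra equations (see, e.g., \cite{BO}), we pass to the inverse function and regard $u$ as a function of $m$:
\begin{equation}
u(m)\approx c_*\int_m^{m(0)}\Delta(m,n)^{-3/4}\,\frac{dn}{\ell(n)},
\qquad \Delta(m,n)=\int_m^n\frac{dr}{u(r)} .
\label{eq:inverse}
\end{equation}
The right-hand side is increasing in $u$ and homogeneous of degree $3/4$. It therefore contracts logarithmic distances between positive functions, as in Thompson's fixed point theory \cite{Thompson}. This is the reason for both the stability and the universality of the collapse. Substituting a multiple of $U$ gives
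\begin{equation}
u\approx a_*U,\qquad a_*=\frac{\Theta^4}{128},\qquad
\Theta\equiv\sqrt\pi\,\Gamma(1/4)\approx6.426 .
\label{eq:astar}
\end{equation}
With this rate, Eq.~\eqref{eq:mu} yields $\mu=O(\ln\lambda)$, in agreement with the assumption $|\mu|\ll\lambda$.

\subsection{Universality and stability of the collapse law}
\label{sec:thms}

Let $s=T-t=(\tau_*-\tau)/\kappa$, where $\tau_*$ is the collapse time in the original units. We say that a solution \emph{collapses logarithmically} at $(X_*,T)$ if, as $s\to0$,
\begin{equation}
1-k_{\max}=\frac{\Theta^2}{4}\,\frac{s^{1/2}}{|\ln s|}\Big[1+O(|\ln s|^{-1/2})\Big],
\qquad
w=\Theta\,\frac{s^{1/4}}{|\ln s|}\Big[1+O(|\ln s|^{-1/2})\Big],
\label{eq:law1}
\end{equation}
the minimum of $q$ is attained at a single point $X(t)=X_*+O(w)$, the core satisfies
\begin{equation}
q(X+y,t)=m\Big\{1+\frac{y^2}{w^2}\big[1+O(\lambda^{-1/2})\big]\Big\}
\qquad\text{uniformly for }|y|\le\lambda m^{1/2},
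\label{eq:law2}
\end{equation}
and $q$ converges uniformly to a final profile with
\begin{equation}
q(X_*+y,T)=y^2\ln\frac{1}{|y|}\,\Big[1+O\big(|\ln|y||^{-1/2}\big)\Big]
\qquad\text{as }y\to0 .
\label{eq:law3}
\end{equation}
The following statements hold for every $L>0$ and every real $\gamma$.

\begin{enumerate}
\item \textbf{Theorem 1 (universality).} Let $q$ be a smooth solution of Eq.~\eqref{eq:q} on $[0,T)$, $T<\infty$, with the following properties.
\begin{itemize}
\item[(H1)] \emph{The peak leads the collapse.} There are $t_0<T$ and $K\ge1$ such that $\sup_{t_0\le t'\le t}M(t')\le Ku(t)$ for almost every $t\in(t_0,T)$. This implies that $q$ has a uniform limit $q(\cdot,T)$.
\item[(H2)] \emph{There is one singular point.} The limit $q(\cdot,T)$ is less than $2$ and vanishes at exactly one point $X_*$ per period.
\item[(H3)] \emph{The core is narrower than a self-similar one.} As $t\to T$, $m^{1/2}p\to0$.
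\end{itemize}
Then the solution collapses logarithmically at $(X_*,T)$.
\textbf{Proof}: Appendix~\ref{app:proofs}.

\item \textbf{Theorem 2 (a criterion for collapse).} For every $\Lambda\ge1$ there is $m_*=m_*(L,\gamma,\Lambda)>0$ with the following property. Let $q_0$ be smooth and periodic with $0<m_0=\min q_0<m_*$, and let $\mu_0,v_0$ be computed from $q_0$ by Eq.~\eqref{eq:q}. Assume that
\begin{itemize}
\item[(D1)] $q_0\le2-1/\Lambda$ and $\|\mu_0\|\le\Lambda$;
\item[(D2)] the set $\{q_0\le m_0^{1/5}\}$ is a single arc of the periodic domain;
\item[(D3)] the value $u_0$ of $v_0$ at the minimum of $q_0$ satisfies $0<u_0\le\Lambda$ and $\|v_0\|_{C^1}\le\Lambda u_0$.
\end{itemize}
Then $T<\infty$, (H1)--(H3) hold, and the solution collapses logarithmically.
\textbf{Proof}: Appendix~\ref{app:proofs}.

\item \textbf{Theorem 3 (existence and stability).} Every smooth periodic function $\bar q$ with values in $(0,2)$ can be modified on an arbitrarily short interval so that Theorem~2 applies to the resulting function $q_0$. All smooth data sufficiently close to $q_0$ in the maximum norm also collapse logarithmically. Such data exist for every mean wave number in $(-1,1)$.
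\textbf{Proof}: Appendix~\ref{app:proofs}.
\end{enumerate}

In physical terms, a single quasi-static peak in $k$ that is high enough and still rising, however slowly, reaches $k=1$ in finite time. The initial condition affects the time and place of the singularity, but not the constants in Eqs.~\eqref{eq:law1}--\eqref{eq:law3}. The smallest value of the pattern amplitude behaves as $R_{\min}\sim(\Theta/\sqrt2)\,s^{1/4}|\ln s|^{-1/2}$.

\subsection{Comparison with the similarity solutions and published simulations}

The similarity ansatz of \cite{LvKK} is $q=s^{1/2}H(\eta)$ with $\eta=(x-X_*)/s^{1/4}$ and a positive profile $H$. For a logarithmic collapse, Eqs.~\eqref{eq:law1} and \eqref{eq:law2} give instead
\begin{equation}
s^{-1/2}q(X_*,t)\to0,\qquad
s^{-1/2}q(X_*+s^{1/4}\eta,t)\sim\tfrac14|\ln s|\,\eta^2\to\infty\quad(\eta\ne0).
\end{equation}
Thus the solutions of Theorem~3 approach no similarity profile, even along a sequence of times. The self-similar description is therefore not universal, although its exponents $1/2$ and $1/4$ are the correct leading powers for these solutions. Our theorems do not exclude self-similar collapse from other data. Such a collapse would violate (H3), since $m^{1/2}p$ would stay bounded away from zero.

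The width $W_2$ used in \cite{LvKK} is the distance between the two points where $q=2m$. By Eq.~\eqref{eq:law2},
\begin{equation}
W_2=\Big[\frac{8m}{\ln(1/m)}\Big]^{1/2}\big[1+O(\lambda^{-1/2})\big].
\end{equation}
The logarithmic slope of the leading factor with respect to $m$ is
\begin{equation}
\frac12+\frac{1}{2\ln(1/m)} .
\end{equation}
This is about $0.55$ at $m=5\times10^{-5}$ and still about $0.53$ at $m=10^{-7}$. Reference~\cite{LvKK} reports a local exponent that decreases slowly toward $1/2$ and reaches $\lesssim0.55$ at the smallest resolved depth. The sign, size and slow decay of this excess are consistent with logarithmic collapse. The comparison is only indicative: we have performed no simulations, and we have not proved that the particular trajectory computed in \cite{LvKK} satisfies (H1)--(H3).

A sharper test is the curvature at the minimum. It tends to a constant in a self-similar collapse, and grows like $\ln(1/m)$ in the collapse described here.

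\section{Conclusions}
\label{sec:concl}

We have proved that the regularized wave number equation \eqref{eq:k} develops finite-time singularities from an open set of initial conditions, and that these singularities obey
\begin{equation}
1-k_{\max}\sim\frac{\pi\,\Gamma(1/4)^2}{4}\,
\frac{[(\tau_*-\tau)/\kappa]^{1/2}}{\ln[\kappa/(\tau_*-\tau)]}
\end{equation}
for all $\alpha$ and $\beta$. The same law applies to any collapse satisfying (H1)--(H3). It originates in the logarithm in the chemical potential, which steepens the core until the core acts as a point source on its surroundings.

These results have two limitations. First, the threshold $m_*$ supplied by our proof is very small, and we have not shown that (H1)--(H3) hold for almost every collapsing solution. Second, the theorems concern the model \eqref{eq:k} with constant hyperdiffusivity. As emphasized in \cite{LvKK}, this model ceases to approximate the GLE close to a phase slip, so we make no claim about the final stage of a phase slip in the GLE itself.

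It would be interesting to determine the stability of the similarity profiles computed in \cite{LvKK}, and to find out whether a point-source reduction survives for the state-dependent regularization derived there.

\appendix

\section{Reduction to the Volterra equation}
\label{app:red}

In both appendices a prime denotes evaluation at an earlier time $t'$, never a derivative, and $\sigma=t-t'$. We write $m_0=m(0)$, and similarly $\lambda_0,\ell_0,w_0,v_0,\mu_0$. Distances are measured on the circle of length $L$, and $[\phi]_{1/2}=\sup|\phi(x)-\phi(z)|/|x-z|^{1/2}$. In this appendix we assume $q\le2-\delta$ for some $\delta>0$. Constants $C$ depend only on $L,\gamma,\delta$, and further dependence is indicated explicitly.

The periodic Green's function is
\begin{equation}
G(x,t)=\frac1L\sum_{j\in\mathbb Z}e^{i\omega_jx-\omega_j^4t},\qquad\omega_j=\frac{2\pi j}{L}.
\end{equation}
It is the periodization of $t^{-1/4}F(xt^{-1/4})$, where $F$ is a Schwartz function with unit integral. Hence
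\begin{equation}
\|G*\phi\|\le C\|\phi\|,\qquad
\|G*\phi-\phi\|\le Ct^{1/4}\|\phi_x\|,\qquad
[G*\phi]_{1/2}\le C\min\{t^{-1/8}\|\phi\|,\|\phi\|_{C^1}\}.
\label{eq:G1}
\end{equation}
Moreover $\int_0^\infty\|G_{xxx}\|_{L^1}dt\le C$, because the integrand is $O(t^{-3/4})$ and decays exponentially for large $t$. The bound $\sum_{j\ne0}|\omega_j|^\nu e^{-\omega_j^4t}\le C_\nu t^{-(\nu+1)/4}$ gives, for all $t>0$,
\begin{equation}
\|G\|\le C(1+t^{-1/4}),\qquad
\|\partial_x^jG\|\le Ct^{-(j+1)/4},\qquad
[\partial_x^jG]_{1/2}\le Ct^{-(2j+3)/8}\qquad(j=1,2).
\label{eq:G2}
\end{equation}
Finally, $-G_{xx}(0,t)$ is a Riemann sum for $(2\pi)^{-1}\int\omega^2e^{-\omega^4t}d\omega$, and the integrand has total variation $O(t^{-1/2})$. Therefore
\begin{equation}
\Big|G_{xx}(0,t)+\frac{\Gamma(3/4)}{4\pi}t^{-3/4}\Big|\le Ct^{-1/2}\qquad(t>0).
\label{eq:G3}
\end{equation}

Duhamel's formula for Eq.~\eqref{eq:v} reads
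\begin{equation}
v(t)=G(t)*v_0-\int_0^t\Big\{G_{xx}(\sigma)*(P'v')+2\gamma\,G_x(\sigma)*(q'v')\Big\}\,dt'.
\label{eq:duh}
\end{equation}
Since $p\ge L/2$, we have $\|P\|_{L^1}+\|q\|_{L^1}\le Cp$. Equation~\eqref{eq:duh} and its analog for Eq.~\eqref{eq:mu} thus imply
\begin{align}
M&\le C\|v_0\|+C\int_0^t(\sigma^{-3/4}+\sigma^{-1/2})\,p'M'\,dt',\label{eq:Mb}\\
[v]_{1/2}&\le[G(t)*v_0]_{1/2}+C\int_0^t(\sigma^{-7/8}+\sigma^{-5/8})\,p'M'\,dt',\label{eq:Hb}\\
\|\mu\|&\le C(1+\|\mu_0\|)+C\int_0^t(1+\sigma^{-1/4})\,p'M'\,dt'.\label{eq:mub}
\end{align}
Any time may serve as the origin in these formulas.

\begin{enumerate}
\item \textbf{Claim A1 (shape of the core).} Let $K\ge1$, and let $m_0$ be sufficiently small in terms of $L,\delta,K$. Suppose that on $[0,t_1]$ we have $\|\mu\|\le\lambda/20$ and, almost everywhere, $0<M\le Ku$. Let $S(t)=\{x:q(x,t)\le m^{1/5}\}$.
\begin{itemize}
\item[(a)] If an arc $J\subset S(0)$ has both endpoints in $S(t)$, then $J\subset S(t)$. If $S(0)$ is an arc, so is $S(t)$.
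\item[(b)] If $S(0)$ is an arc, the minimum point $X(t)$ is unique and nondegenerate, and for $t'\le t$
\begin{equation}
p\le\frac C\ell,\qquad|X(t)-X(t')|\le C_Kw',\qquad
\int|z-X(t)|^{1/2}|P(z,t')|\,dz\le\frac{C_K}{(\lambda'\ell')^{1/2}}.
\label{eq:shape}
\end{equation}
\item[(c)] If in addition $\|\mu\|\le\lambda^{1/2}$, then Eq.~\eqref{eq:law2} holds and
\begin{equation}
\int P\,dx=\frac{\sqrt2\,\pi}{\ell}\big[1+O(\lambda^{-1/2})\big].
\label{eq:mass}
\end{equation}
\end{itemize}

\textbf{Proof.} On $S(t)$ we have $\lambda/5\le-\ln q\le\lambda$ and
\begin{equation}
q_{xx}=\mu-\ln q+\ln(2-q)+3q,\qquad\text{so that}\qquad\lambda/10\le q_{xx}\le2\lambda .
\label{eq:convex}
\end{equation}
In particular, $S(t)$ is never the whole circle.

(a) Almost everywhere, $\partial_t(q-m^{1/5})\ge(\frac15m^{-4/5}-K)u>0$. Hence the sets $S(t)$ decrease, and a point of $S(t)$ satisfies $q<m^{1/5}$ at all earlier times. Let $t_2\le t$ be the last time at which $J\subset S(t_2)$, and suppose $t_2<t$. At time $t_2$, $q$ is convex on $J$ and is less than $m^{1/5}$ at both endpoints. It is therefore less than $m^{1/5}$ throughout $J$. By continuity this remains true slightly later, a contradiction. The second assertion follows, since any two points of $S(t)\subset S(0)$ are joined by an arc in $S(0)$.

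(b) By Eq.~\eqref{eq:convex} the minimum is unique and nondegenerate, and on the arc $S(t)$
\begin{equation}
m+\lambda y^2/20\le q(X+y,t)\le m+\lambda y^2 .
\label{eq:parab}
\end{equation}
Outside $S(t)$ we have $1/q\le m^{-1/5}$, and $|P-1/q|\le C$ everywhere. Thus
\[
p\le C\frac wm+Cm^{-1/5}\le\frac C\ell,\qquad
\int|z-X|^{1/2}|P|\,dz\le C\frac{w^{3/2}}{m}+Cm^{-1/5}\le\frac{C}{(\lambda\ell)^{1/2}} .
\]
For $t'\le t$ we have $q(X(t),t')\le m+K(m'-m)\le Km'$. Hence $X(t)\in S(t')$, and Eq.~\eqref{eq:parab} gives $|X(t)-X(t')|\le C_Kw'$. The last bound in Eq.~\eqref{eq:shape} now follows from the triangle inequality and $w^{1/2}/\ell=2^{1/4}(\lambda\ell)^{-1/2}$.

(c) By Eq.~\eqref{eq:parab}, $S(t)$ contains the region $|y|\le\lambda m^{1/2}$, and there $m\le q\le(1+\lambda^3)m$. Equation~\eqref{eq:convex} gives $q_{xx}=\lambda+O(\lambda^{1/2})$ in this region, and two integrations yield Eq.~\eqref{eq:law2}. This region contributes $(\pi w/m)[1+O(\lambda^{-1/2})]$ to $p$. The rest of $S(t)$ contributes $O(\lambda^{-3/2}/\ell)$ by Eq.~\eqref{eq:parab}, and the complement of $S(t)$ contributes $O(m^{-1/5})$. \hfill$\square$

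\item \textbf{Claim A2 (memory integrals).} Let $\lambda_0\ge7$ and $A\ge1$, and suppose that $u$ is bounded below by a positive constant on $[0,t]$. For any number $0<u_0\le U(m_0)$ define
\begin{equation}
\Psi(m)=u_0+\int_m^{m_0}\frac{dn}{\ell(n)^4},\qquad
I_{a,b}=\int_0^t\sigma^{-a}(\ell')^{-b}u'\,dt'=\int_m^{m_0}\Delta(m,n)^{-a}\ell(n)^{-b}\,dn,
\label{eq:Psi}
\end{equation}
with $\Delta$ as in Eq.~\eqref{eq:inverse}. Then $\Psi\le5U$, and $\Psi\ge U/4$ whenever $m\le m_0/2$. The constants below depend only on $a,b$.
\begin{itemize}
\item[(a)] If $u\le A\Psi$ on $[0,t]$, then $I_{0,1}\le1$, $I_{1/4,1}\le CA^{1/4}\ln\lambda$, and
\begin{equation}
I_{a,b}\le CA^a\ell^{\,4-4a-b}\,\Psi\qquad(0<a<1,\quad0\le b\le1,\quad4a+b\ge3).
\label{eq:Iab}
\end{equation}
For $(a,b)=(3/4,1)$ or $(7/8,1/2)$, the integral with an additional factor $(\lambda')^{-1/2}$ in the integrand is at most $CA^a\lambda^{-1/2}\Psi$.
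\item[(b)] If $u\ge\Psi/A$ on $[0,t]$, then $u_0+I_{3/4,1}\ge C^{-1}A^{-3/4}\Psi$.
\end{itemize}

\textbf{Proof.} The function $\ell(n)$ increases, $U(n)$ decreases, $\ell(2n)\le\sqrt2\,\ell(n)$ and $U(n/2)\le2U(n)$. For $\nu\ge3$,
\begin{equation}
\frac{d}{dn}(n\ell^{-\nu})=\Big[1-\frac\nu2\Big(1-\frac1\lambda\Big)\Big]\ell^{-\nu}\le-\frac14\ell^{-\nu},
\qquad\text{so}\qquad\int_m^{m_0}\ell^{-\nu}dn\le4m\,\ell(m)^{-\nu}.
\label{eq:tail}
\end{equation}
Taking $\nu=4$ gives $\Psi\le5U$. The lower bound on $\Psi$ follows from $\int_m^{2m}\ell^{-4}dn\ge U/4$.

(a) Since $dn=\ell^4|d\Psi|$, we have $\Delta(m,n)\ge A^{-1}\ell(m)^4\ln[\Psi(m)/\Psi(n)]$. The range $n\le2m$ therefore contributes to $I_{a,b}$ at most
\[
CA^a\ell^{\,4-4a-b}\int_0^\Psi\Big(\ln\frac\Psi\psi\Big)^{-a}d\psi
=CA^a\,\Gamma(1-a)\,\ell^{\,4-4a-b}\,\Psi .
\]
For $n\ge2m$ we use instead
\begin{equation}
\Delta(m,n)\ge\int_{n/2}^n\frac{dr}{5AU(r)}\ge\frac{\ell(n)^4}{20A}.
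\label{eq:far}
\end{equation}
This range is present only if $m\le m_0/2$, in which case $U\le4\Psi$. By Eq.~\eqref{eq:tail} it contributes at most $CA^a\ell^{\,4-4a-b}U$, which proves Eq.~\eqref{eq:Iab}.

For $(a,b)=(1/4,1)$, the first range contributes at most $CA^{1/4}\ell^2\Psi\le CA^{1/4}$. The second contributes at most $CA^{1/4}\int_m^{m_0}dn/(n\lambda(n))\le CA^{1/4}\ln\lambda$. Also $I_{0,1}\le2m_0^{1/2}\le1$.

Finally, $\lambda^{1/2}\ell^{1/4}$ increases with $n$, so $(\lambda')^{-1/2}\le\lambda^{-1/2}(\ell'/\ell)^{1/4}$. The last assertion follows from Eq.~\eqref{eq:Iab} with $b$ replaced by $b-1/4$.

(b) We may assume $\Psi(m)>2u_0$. Define $n_1$ by $\Psi(n_1)=\Psi(m)/2$ and let $n_2=\min\{n_1,2m\}$. For $m\le n\le n_2$ we have $\Delta(m,n)\le A\,\ell(n_2)^4\ln2\le4A\ell^4$. Moreover $\Psi(m)-\Psi(n_2)\ge\min\{\Psi/2,U/4\}\ge\Psi/20$. Since $\ell^{-1}dn=\ell^3|d\Psi|$, it follows that $I_{3/4,1}\ge(4A)^{-3/4}\Psi/20$. \hfill$\square$

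\item \textbf{Claim A3 (point-source approximation).} Assume all the hypotheses of Claim A1, including those in (b) and (c). Then, for all $x$ and all $t'<t$,
\begin{multline}
\Big|\big(G_{xx}(\sigma)*(P'v')\big)(x)-\sqrt2\,\pi\,G_{xx}(x-X(t),\sigma)\frac{u'}{\ell'}\Big|\\
\le\frac{C_K}{(\lambda')^{1/2}}\bigg\{\frac{[v']_{1/2}}{\sigma^{3/4}(\ell')^{1/2}}
+\frac{u'}{\sigma^{7/8}(\ell')^{1/2}}+\frac{u'}{\sigma^{3/4}\ell'}\bigg\}.
\label{eq:point}
\end{multline}
Suppose further that $\Psi/A\le u\le A\Psi$ and $\|v_0\|_{C^1}\le\Lambda u_0$, with $u_0$ and $\Psi$ as in Claim A2. Let $g=(G(t)*v_0)(X(t))$. Then
\begin{equation}
|u-g-c_*I_{3/4,1}|\le C_{A,K,\Lambda}\,\lambda^{-1/2}\Psi,\qquad
M\le C\Lambda u_0+CI_{3/4,1}+C_{A,K,\Lambda}\,\lambda^{-1/2}\Psi .
\label{eq:closed}
\end{equation}

\textbf{Proof.} In the integral $\int G_{xx}(x-z,\sigma)P(z,t')v(z,t')\,dz$ we make three replacements in turn. We replace $v(z,t')$ by $u'=v(X(t'),t')$, then $G_{xx}(x-z,\sigma)$ by $G_{xx}(x-X(t),\sigma)$, and then $\int P'dz$ by $\sqrt2\,\pi/\ell'$. By Eqs.~\eqref{eq:G2}, \eqref{eq:shape} and \eqref{eq:mass}, the three errors are bounded by the three terms in Eq.~\eqref{eq:point}.

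Under the further hypotheses, Eqs.~\eqref{eq:G1}, \eqref{eq:Hb} and \eqref{eq:Iab} give
\[
[v]_{1/2}\le C\Lambda u_0+CK(I_{7/8,1}+I_{5/8,1})\le C_{A,K,\Lambda}\,\ell^{-1/2}u .
\]
The first term in Eq.~\eqref{eq:point} is thus bounded by a multiple of the third. By the last assertion of Claim A2(a), the integral of Eq.~\eqref{eq:point} over $t'$ is $O(\lambda^{-1/2}\Psi)$. The term containing $\gamma$ in Eq.~\eqref{eq:duh} is at most $CKI_{1/2,1}=O(\ell\Psi)$. Hence, uniformly in $x$,
\[
v(x,t)=(G(t)*v_0)(x)-\sqrt2\,\pi\int_0^tG_{xx}(x-X(t),\sigma)\frac{u'}{\ell'}\,dt'+O(\lambda^{-1/2}\Psi).
\]
The bound on $M$ follows from Eqs.~\eqref{eq:G1} and \eqref{eq:G2}. The formula for $u$ follows on setting $x=X(t)$ and using Eq.~\eqref{eq:G3}, whose remainder contributes at most $CI_{1/2,1}=O(\ell\Psi)$. \hfill$\square$
\end{enumerate}

\section{Proofs of the collapse theorems}
\label{app:proofs}

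\begin{enumerate}
\item \textbf{Claim (Theorem 1).} Conditions (H1)--(H3) imply logarithmic collapse.

\textbf{Proof.} In this proof constants may depend on the solution. We take $t_0=0$ and move the origin of time closer to $T$ when needed, which preserves (H1). We have $M>0$, since otherwise the solution would be stationary. By (H1) and (H2), $m$ decreases to zero, $q\le2-\delta$ for some $\delta>0$, and
\begin{equation}
\|q(\cdot,t)-q(\cdot,T)\|\le Km .
\label{eq:unif}
\end{equation}
Since $\sigma<T$, the less singular kernels in Eqs.~\eqref{eq:Mb}--\eqref{eq:mub} can be absorbed into the more singular ones.

\emph{Step 1: $\|\mu\|=o(\lambda)$.} Let $Z(t)=\sup_{t'\le t}m'M'$, so that $\Delta(m,n)\ge(n^2-m^2)/(2Z)$. By (H3), $p\le Cm^{-1/2}$. Together with $M\le Ku$, Eq.~\eqref{eq:Mb} gives
\[
M\le C+CZ^{3/4}\int_m^\infty(n^2-m^2)^{-3/4}n^{-1/2}\,dn\le C+\frac{CZ^{3/4}}{m}.
\]
Hence $Z\le C+CZ^{3/4}$, and $Z$ is bounded. Given $\varepsilon>0$, apply Eq.~\eqref{eq:mub} from a time after which $p\le\varepsilon m^{-1/2}$. This yields
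\[
\|\mu\|\le C_\varepsilon+C\varepsilon\int_m^{m_0}(n^2-m^2)^{-1/4}n^{-1/2}\,dn\le C_\varepsilon+C\varepsilon\lambda,
\]
with $C$ independent of $\varepsilon$, as required.

\emph{Step 2: upper bound on the rate.} After moving the origin, Claim A1(a) applies. By Eq.~\eqref{eq:unif}, $X_*$ lies in the interior of an arc $J\subset S(0)$. By (H2) and uniform convergence, $S(t)\subset J$ for $t$ near $T$. Claim A1(a) then shows that $S(t)$ is an arc. Moving the origin again, we obtain $p\le C/\ell$ from Claim A1(b).

For the rest of this proof we choose $u_0=U(m_0)$ in Eq.~\eqref{eq:Psi}, so that $U/4\le\Psi\le5U$ for all $m\le m_0$. Let $Y(t)=1+\sup_{t'\le t}M'/\Psi'$. Equations~\eqref{eq:Mb} and \eqref{eq:Iab} give $M\le C+CY^{3/4}\Psi$. Hence $Y$ is bounded and $M\le CU$. Equation~\eqref{eq:mub} and Claim A2(a) now give $\|\mu\|\le C\ln\lambda$. After a last change of origin, all the hypotheses of Claim A1 hold.

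\emph{Step 3: lower bound on the rate.} Let $\bar M(t)=\sup_{t'\le t}M'$, and suppose that $\inf\bar M/U=0$. Then there is a sequence of times $t\to T$ along which $\bar M/U\to0$ and at which $\bar M/U$ does not exceed any of its earlier values. Fix $N\ge1$, and for such a time let $t_-=t-N\ell^4$. Far enough along the sequence, $t_->0$ and
\[
m(t_-)\le m+N\ell^4\bar M=m(1+N\bar M/U)\le2m .
\]
For $t_-\le t'\le t$ it follows that $\ell\le\ell'\le\sqrt2\,\ell$, $\lambda'\ge\lambda/2$, and
\[
Ku'\ge\bar M'\ge\bar M\,U'/U\ge\bar M/2 .
\]
Equations~\eqref{eq:G1} and \eqref{eq:Hb}, applied from $t_-$, give $[v']_{1/2}\le C_N\bar M\,(t'-t_-)^{-1/8}$. The integral of Eq.~\eqref{eq:point} over $[t_-,t]$ is therefore at most $C_N\lambda^{-1/2}\bar M$. The term containing $\gamma$ and the remainder in Eq.~\eqref{eq:G3} contribute at most $C_N\ell\bar M$. Applying Eq.~\eqref{eq:duh} from $t_-$ at the point $X(t)$, we find
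\[
\bar M\ge u\ge c_*\int_{t_-}^t\frac{u'\,dt'}{\sigma^{3/4}\ell'}-C\bar M-C_N\lambda^{-1/2}\bar M
\ge\Big(\frac{\sqrt2\,c_*N^{1/4}}{K}-C-C_N\lambda^{-1/2}\Big)\bar M,
\]
where $C$ is independent of $N$. Choosing $N$ large and letting $t\to T$ gives a contradiction. Hence $u\ge\bar M/K\ge U/C$.

\emph{Step 4: the exact constant.} Equation~\eqref{eq:closed} now applies, and $g$ is bounded. By Eqs.~\eqref{eq:tail} and \eqref{eq:far}, the range $n\ge m^{9/10}$ contributes $O(m^{1/10}U)$ to $I_{3/4,1}$. Thus, as $m\to0$,
\begin{equation}
u=\mathcal V[u]+O(\lambda^{-1/2}U),\qquad
\mathcal V[f](m)\equiv c_*\int_m^{m^{9/10}}\Big(\int_m^n\frac{dr}{f(r)}\Big)^{-3/4}\frac{dn}{\ell(n)} .
\label{eq:V}
\end{equation}
To evaluate $\mathcal V[U]$, put $n=mz$, so that $\lambda(n)=\lambda-\ln z$ with $0\le\ln z\le\lambda/10$. Up to factors $1+O(\lambda^{-1}\ln z)$, the inner integral equals $\frac12m^2\lambda^2(z^2-1)$ and $\ell(n)$ equals $(m\lambda z)^{1/2}$. Since
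\[
\int_1^\infty(z^2-1)^{-3/4}z^{-1/2}\,dz=\frac{\Gamma(1/4)\Gamma(1/2)}{2\,\Gamma(3/4)},
\]
we obtain $\mathcal V[U]=2^{-7/4}\Theta\,U\,[1+O(\lambda^{-1})]$. The map $\mathcal V$ is homogeneous of degree $3/4$, and $a_*^{1/4}=2^{-7/4}\Theta$. Hence $\mathcal V[a_*U]=a_*U[1+O(\lambda^{-1})]$.

Define
\[
\rho(\lambda)=\sup_{0<n\le e^{-\lambda}}\Big|\ln\frac{u(n)}{a_*U(n)}\Big| .
\]
This function is nonincreasing, and it is bounded by Steps 2 and 3. Monotonicity and homogeneity of $\mathcal V$ give $|\ln(\mathcal V[u]/\mathcal V[a_*U])|\le\frac34\rho(9\lambda/10)$. By Eq.~\eqref{eq:V}, for all large $\lambda$,
\[
\rho(\lambda)\le\tfrac34\,\rho(9\lambda/10)+C\lambda^{-1/2}.
\]
Because $\frac34(10/9)^{1/2}<1$, iteration shows that $\lambda^{1/2}\rho(\lambda)$ is bounded. We have proved
\begin{equation}
-\frac{dm}{dt}=\frac{a_*}{m\lambda^2}\big[1+O(\lambda^{-1/2})\big].
\label{eq:ode}
\end{equation}

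\emph{Step 5: rates and profiles.} Integration of Eq.~\eqref{eq:ode} gives $s=m^2\lambda^2(2a_*)^{-1}[1+O(\lambda^{-1/2})]$. In particular, $|\ln s|=2\lambda+O(\ln\lambda)$. Since $(2a_*)^{1/2}=\Theta^2/8$, Eq.~\eqref{eq:law1} follows. Equation~\eqref{eq:law2} is Claim A1(c).

By Eq.~\eqref{eq:shape}, $X(t)$ converges and lies within $O(w)$ of its limit. The limit is a zero of $q(\cdot,T)$, so it equals $X_*$. Given a small $y\ne0$, choose $t$ such that $m=y^2$. Then $\lambda=2\ln(1/|y|)$ and $|X(t)-X_*|=O(\lambda^{-1/2}|y|)$. Equations~\eqref{eq:law2} and \eqref{eq:unif} yield
\[
q(X_*+y,T)=\tfrac12\lambda y^2\big[1+O(\lambda^{-1/2})\big]+O(y^2),
\]
which is Eq.~\eqref{eq:law3}. \hfill$\square$

\item \textbf{Claim (Theorem 2).} If $m_*$ is small enough, (D1)--(D3) imply $T<\infty$ and (H1)--(H3).

\textbf{Proof.} In this proof $C$ depends only on $L,\gamma,\Lambda$, and $C_A$ depends also on a number $A>\Lambda$. Neither depends on $m_0$ or $u_0$. We will choose $A$ first and $m_*$ afterwards. Set $\delta=1/(2\Lambda)$, and define $\Psi$ by Eq.~\eqref{eq:Psi} with $u_0$ from (D3). This is allowed because $u_0\le\Lambda\le U(m_0)$ for small $m_*$.

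Let $t_1\le T$ be the supremum of the times up to which the minimum point is unique and nondegenerate, $m\le m_0$, and
\begin{equation}
\Psi/A\le u\le M\le A\Psi,\qquad\|\mu\|\le\lambda^{1/2},\qquad q\le2-\delta .
\label{eq:boot}
\end{equation}
Conditions (D1)--(D3) and Eq.~\eqref{eq:convex} show that $t_1>0$. On $[0,t_1)$, Claims A1--A3 apply with $K=A^2$.

We first estimate $g$. Since $dt=\ell^4\,d\Psi/u$, we have $t\le A\ell_0^4\ln(\Psi/u_0)$. Equations~\eqref{eq:G1} and \eqref{eq:shape}, together with $(\ln z)^{1/4}\le z$ for $z\ge1$, give
\[
|g-u_0|\le\Lambda u_0\,(Ct^{1/4}+C_Aw_0)\le C_A\ell_0\Psi .
\]
Inserting this bound and Claim A2 into Eq.~\eqref{eq:closed}, we obtain
\[
\big(C^{-1}A^{-3/4}-C_A\lambda_0^{-1/2}\big)\Psi\le u\le M\le\big(CA^{3/4}+C_A\lambda_0^{-1/2}\big)\Psi .
\]
Choose $A$ so large that $CA^{3/4}\le A/4$. For sufficiently small $m_*$ it follows that $2\Psi/A\le u\le M\le A\Psi/2$. After decreasing $m_*$ if necessary, Eq.~\eqref{eq:mub}, Claim A2(a) and $M\le A^2u$ also give
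\[
\|\mu\|\le C+CA^2(I_{0,1}+I_{1/4,1})\le C_A\ln\lambda\le\tfrac12\lambda^{1/2},
\qquad q\le q_0+A^2m_0\le2-\tfrac32\delta .
\]
Thus each bound imposed in Eq.~\eqref{eq:boot} has been strictly improved.

Suppose that $t_1<T$. Claim A1 applies on the closed interval $[0,t_1]$, so the minimum point is still unique and nondegenerate at $t_1$. By the implicit function theorem it remains so for a short time, during which $u$ is continuous. Hence Eq.~\eqref{eq:boot} persists beyond $t_1$, a contradiction. Therefore $t_1=T$.

Since $u\ge u_0/A$, we have $T\le Am_0/u_0<\infty$. Since $q\le2-\delta$ and $m$ decreases, the continuation criterion forces $m\to0$. The function $\Psi$ increases with time, so (H1) holds with $K=A^2$. By Eq.~\eqref{eq:unif}, every zero of $q(\cdot,T)$ lies in all the arcs $S(t)$, whose lengths tend to zero by Eq.~\eqref{eq:parab}. This proves (H2). Finally, $m^{1/2}p\le C\lambda^{-1/2}$, which proves (H3). \hfill$\square$

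\item \textbf{Claim (Theorem 3).} Data satisfying (D1)--(D3) can be obtained by a local modification of any $\bar q$, and their collapse is stable.

\textbf{Proof.} For $0<m_0\le1/4$ let $Q$ solve
\[
Q_{xx}+h(Q)=x^2/2,\qquad Q(0)=m_0,\qquad Q_x(0)=0 .
\]
As long as $Q\le1/2$ and $|x|\le1$, we have $1\le-h(Q)\le3+\ln(1/Q)$. Hence $Q_{xx}\ge1$, so $Q\ge m_0+x^2/2$, and therefore $Q_{xx}\le5+2\ln(1/|x|)$. The last bound is integrable. There is thus $r_0>0$, independent of $m_0$, such that $Q\le1/2$ and $|Q_x|\le1$ for $|x|\le r_0$.

Fix any $0<r\le\min\{r_0,L/4\}$. Let $0\le\chi\le1$ be smooth, supported in $|x|<r$ and equal to $1$ for $|x|\le r/2$. Set
\[
q_0=\chi Q+(1-\chi)\bar q .
\]
For $|x|\ge r/2$, the function $q_0$ is bounded away from $0$ and $2$ and is bounded in $C^5$, uniformly in $m_0$. For $|x|\le r/2$,
\[
\mu_0=x^2/2,\qquad v_0=1+2\gamma QQ_x,\qquad\partial_xv_0=2\gamma(Q_x^2+QQ_{xx}).
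\]
These functions are uniformly bounded because $Qh(Q)$ is bounded, and $u_0=1$. Hence (D1) and (D3) hold with a constant $\Lambda$ independent of $m_0$. For small $m_0$, (D2) follows from the convexity of $Q$. We fix such an $m_0<m_*(L,\gamma,2\Lambda)$.

To prescribe the mean of $q_0$, take $\bar q$ constant and $r$ small, and adjust the constant by $O(r)$. The bounds above are uniform under this adjustment.

With $2\Lambda$ in place of $\Lambda$, conditions (D1) and (D3) hold in a $C^5$ neighborhood of $q_0$. So does (D2), because $q_0$ has positive second derivative on an arc containing $S(0)$ in its interior and exceeds $m_0^{1/5}$ by a fixed amount elsewhere. The solution starting from $q_0$ still lies in this open neighborhood at a small time $t>0$. By continuous dependence, so does every solution whose data are sufficiently close to $q_0$ in the maximum norm. Theorem~2, applied from that time, completes the proof. \hfill$\square$
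\end{enumerate}

\end{document}
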